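\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[top=3.3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Traveling waves of (CS): a short proof]{A short proof of the classification of traveling waves for the Calogero--Sutherland derivative nonlinear Schr\"odinger equation}
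\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badreddine has classified the traveling waves, in the Hardy space of the torus, of the defocusing equation
\[
 i\p_tu+\p_x^2u-\frac2i\,u\,\p_x\Pi(|u|^2)=0\,,
\]
where $\Pi$ is the Szeg\H{o} projector. We give a short, self--contained proof of this theorem, valid for all square integrable profiles. The profile and the constants lie in the kernel of one linear operator. Two identities for the shift and a dimension count show that this kernel has dimension at most two, and the explicit formula follows. For the focusing equation the same count gives dimension at most three. This recovers, in a more precise form, the rationality of its traveling waves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}

Traveling waves of an integrable equation can often be found by trying a suitable ansatz. Showing that none has been missed is harder, especially for a nonlocal equation, whose profiles do not solve an ordinary differential equation. The model result of this kind is the theorem of Amick--Toland \cite{AT91} for the Benjamin--Ono equation.

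Here we deal with the \textit{Calogero--Sutherland derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{CS}\tag{CS}
 i\p_tu+\p_x^2u-2\sigma\,u\,D\Pi(|u|^2)=0\,,\qquad x\in\T:=\R/2\pi\Z\,,
\end{equation}
in which $D=-i\p_x$ and the Szeg\H{o} projector $\Pi$ removes the negative Fourier modes. The choice $\sigma=1$ gives the defocusing equation (CS$^-$), and $\sigma=-1$ the focusing equation (CS$^+$). Badreddine \cite{Ba-TW} determined all the solutions of (CS$^-$) of the form $u_0(x-ct)$, by analyzing the whole spectrum of a Lax operator and the motion of its eigenfunctions. Our purpose is to obtain her theorem by \textbf{linear algebra in one finite--dimensional space}.

\subsection{Main results}\hfill

\noindent\textbf{Settings and notation.}
We write $z=\eee^{ix}$, $\N=\{1,2,\dots\}$, $\D=\{p\in\C:|p|<1\}$ and $\D^*=\D\setminus\{0\}$. The Hardy space $L^2_+:=\Pi L^2(\T)$ carries the inner product $\ps fg=\int_0^{2\pi}f\bar g\,\frac{dx}{2\pi}$ and its norm $\|\cdot\|$. We set $H^s_+:=H^s(\T)\cap L^2_+$ and $H^\infty_+:=C^\infty(\T)\cap L^2_+$.

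By a solution of \eqref{CS} we mean any $u\in\mathcal C(\R,L^2_+)$ which satisfies the equation mode by mode: for every $n\ge0$,
\begin{equation}\label{modes}
 i\p_t\widehat u(t,n)=n^2\,\widehat u(t,n)+2\sigma\sum_{k=1}^n k\,\widehat{|u|^2}(t,k)\,\widehat u(t,n-k)\,.
\end{equation}
The right--hand side is a continuous function of $u(t)\in L^2_+$. Hence \eqref{modes} holds for classical solutions and, after integration in time, for their locally uniform $L^2$ limits. In particular, the low regularity solutions considered in \cite[Section~6]{Ba-TW} are included.

A \textit{traveling wave} is a solution $u(t,x)=u_0(x-ct)$, with profile $u_0\in L^2_+$ and speed $c\in\R$. Equivalently,
\begin{equation}\label{profile}
 \PP_c(u_0):=D^2u_0-cDu_0+2\sigma\,u_0\,D\Pi(|u_0|^2)=0
\end{equation}
as a power series in $z$. The constants and the plane waves form the set
\[
 \G_1:=\big\{C\eee^{iN(x-Nt)}\ :\ C\in\C,\ N\in\N\cup\{0\}\big\}.
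\]
\begin{center}***\end{center}

Our main goal is the following statement, which is \cite[Theorem~1.1]{Ba-TW}.

\begin{theorem}[Traveling waves of (CS$^-$)]\label{thm-defoc}
Let $\sigma=1$. The traveling waves are exactly the elements of $\G_1$ and the functions
\begin{equation}\label{wave}
 u(t,x)=\eee^{i\theta}\Big(\alpha+\frac{\beta}{1-p\,\eee^{iN(x-ct)}}\Big),\qquad p\in\D^*,\ \theta\in\T,\ N\in\N,
\end{equation}
where $\alpha,\beta$ are real and
\begin{equation}\label{constraints}
 \alpha\beta+\frac{\beta^2}{1-|p|^2}=-\sigma N\,,\qquad c=-N\Big(1+\frac{2\alpha}{\beta}\Big).
\end{equation}
\end{theorem}

The sign of $\sigma$ matters at only one step of the argument. We therefore also obtain \cite[Theorem~1.2]{Ba-TW}, with some additional information.

\begin{theorem}[Traveling waves of (CS$^+$)]\label{thm-foc}
Let $\sigma=-1$. The profile of any traveling wave is a rational function of $z$. More precisely, there are $N_1,N_2\in\N$ and $a_j,b_j\in\C$ such that
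\begin{equation}\label{two-phase}
 u_0=\frac{a_0+a_1z^{N_1}+a_2z^{N_2}+a_3z^{N_1+N_2}}{1+b_1z^{N_1}+b_2z^{N_2}+b_3z^{N_1+N_2}}\,,
\end{equation}
the fraction not being necessarily reduced. Moreover, the following are traveling waves: the elements of $\G_1$, the functions \eqref{wave} with real $\alpha,\beta$ subject to \eqref{constraints}, and the functions
\begin{equation}\label{wave2}
 \eee^{i\theta}\eee^{im(x-mt)}\Big(\alpha+\frac{\beta}{1-p\,\eee^{i(x-mt)}}\Big),\qquad p\in\D^*,\ \theta\in\T,\ m\in\N,
\end{equation}
with real $\alpha,\beta$ such that $\alpha\beta+\frac{\beta^2}{1-|p|^2}=1$ and $2\alpha=(m-1)\beta$.
\end{theorem}

\begin{Rq}
In \cite{Ba-TW}, rationality in the focusing case is deduced from a separate classification of the finite gap potentials. That classification is neither used nor reproved here. The form \eqref{two-phase} does not appear in \cite{Ba-TW}.
\end{Rq}

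\subsection{Earlier work on the equation}
The results quoted in this subsection give context and credit. None of them is assumed in the proofs.

\subsubsection{Well--posedness and integrability}
G\'erard--Lenzmann \cite{GL24} introduced a Lax pair on the Hardy space for the focusing equation on the line, and classified its solitary waves. On the torus, Badreddine \cite{Ba-GWP} used the corresponding pair $(L_u,B_u)$ to construct a global flow on $L^2_+$, under the restriction $\|u_0\|<1$ in the focusing case. Chen--Lenzmann \cite{CL26} have since shown that larger focusing solutions may blow up. Killip--Laurens--Vi\c{s}an \cite{KLV} proved critical well--posedness on the line, working with $B_u-iL_u^2$ in place of $B_u$.

\subsubsection{Periodic traveling waves}
The proof of Theorem~\ref{thm-defoc} in \cite{Ba-TW} adapts a method of G\'erard--Kappeler \cite[Appendix~B]{GK21} for the Benjamin--Ono equation. It first shows, by the max--min principle, that the eigenvalues of $L_u$ are simple, and then that each eigenfunction has a nonzero inner product with the shift of the preceding one. Next, it transports the eigenbasis by $B_u$ and compares the resulting phases with those produced by a translation. Finally, it reconstructs $u$ from an inversion formula involving infinite matrices.

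More recently, Badreddine \cite{Ba26} built Birkhoff coordinates for (CS$^-$), in which the traveling waves appear as the one--gap case. That construction starts from the spectral results of \cite{Ba-TW}. Explicit periodic waves were also obtained with Hirota's bilinear method by Chen--Pelinovsky \cite{CP25}.

\subsubsection{The present approach}
We keep the algebraic ingredients of these works. The operator $L$ below is $L_u$, and $A=i(B_u-iL_u^2)-cD$ is, up to the factor $i$, the operator of \cite{KLV} in the moving frame. The shift identities \eqref{shift} are a rewriting of the commutator formulas of \cite{Ba-GWP}, and the relation $AL=LA$ is the stationary Lax equation. We verify all of this directly in Lemma~\ref{lem-identities}. The use of the shift to pass from one eigenfunction to another comes from \cite{GK21,Ba-TW}.

What is different is that we diagonalize $L$ only on $\ker A$, and bound the dimension of this space by comparing two of its subspaces. This replaces the spectral theory of the unbounded operator $L_u$, the evolution of its eigenfunctions and the inversion formula.

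\subsection{Outline of the paper}
Section~\ref{sec-lax} describes $\ker A$ for both signs of $\sigma$. Theorem~\ref{thm-defoc} is deduced in Section~\ref{sec-defoc}, and Theorem~\ref{thm-foc} in Section~\ref{sec-foc}. These three sections deal with smooth profiles. Section~\ref{sec-reg}, which is independent of them, shows that every profile in $L^2_+$ is smooth. Section~\ref{sec-open} comments on the questions raised in \cite{Ba-TW}.

%--------------------------------------------------------------
\section{\textbf{Algebraic properties of the Lax operators}}\label{sec-lax}

In Sections~\ref{sec-lax}--\ref{sec-reg} time plays no role, and we write $u$ for the profile. Fix $c\in\R$ and $u\in H^\infty_+$ with $\PP_c(u)=0$. We consider on $H^\infty_+$ the shift $Sf:=zf$ and the three symmetric operators
\begin{align*}
 Lf&:=Df+\sigma\,u\,\Pi(\bar uf)\,,\\
 Kf&:=Lf-\sigma\ps fu\,u\,,\\
 Af&:=D^2f-cDf+2\sigma\,u\,D\Pi(\bar uf)\,.
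\end{align*}
All four map $H^\infty_+$ to itself. Since $\Pi\bar u$ is the constant $\ps1u$, and $Au=\PP_c(u)$, we have
\begin{equation}\label{zero}
 K1=0\,,\qquad A1=0\,,\qquad Au=0\,.
\end{equation}

\begin{lemma}\label{lem-identities}
We have
\begin{equation}\label{shift}
 KS=S(L+1)\,,\qquad AS=S(A+2L+1-c)\,,
\end{equation}
and $AL=LA$.
\end{lemma}

\begin{proof}
Note that $DS=S(D+1)$ and $\Pi(\bar uzf)=z\,\Pi(\bar uf)+\ps{zf}{u}$. The constant $\ps{zf}{u}$ is cancelled by the rank one term in $K$, and is annihilated by $D$ in $A$. Thus
\begin{align*}
 K(zf)&=z\big[(D+1)f+\sigma u\,\Pi(\bar uf)\big],\\
 A(zf)&=z\big[(D+1)^2f-c(D+1)f+2\sigma u\,(D+1)\Pi(\bar uf)\big],
\end{align*}
which is \eqref{shift}.

Next, $A$ is symmetric and $Au=0$, so $A(L-K)=(L-K)A=0$. The commutator $\Gamma:=[A,L]$ is therefore equal to $[A,K]$. Hence $\Gamma1=0$ by \eqref{zero}, and by \eqref{shift},
\[
 \Gamma S=[A,K]\,S=S\,[A+2L+1-c\,,\,L+1]=S\,\Gamma\,.
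\]
It follows that $\Gamma z^n=0$ for all $n\ge0$. For any $f\in H^\infty_+$ we then get $\ps{\Gamma f}{z^n}=-\ps f{\Gamma z^n}=0$, so $\Gamma f=0$.
\end{proof}

From now on we study the space
\[
 E:=\{f\in H^\infty_+\ :\ Af=0\}\,,
\]
which contains $1$ and $u$ by \eqref{zero}.

\begin{lemma}\label{lem-finite}
The space $E$ is finite--dimensional, and has an orthonormal basis of eigenvectors of $L$.
\end{lemma}

\begin{proof}
For $f\in E$, the definition of $A$ gives $\|D^2f\|\le C(\|Df\|+\|f\|)$ with $C=C(u,c)$. Fix an integer $n>2C$. If $\widehat f(k)=0$ for all $k<n$, then $\|f\|\le\|Df\|\le\frac1n\|D^2f\|$, which forces $f=0$. Hence $\dim E\le n$. Since $AL=LA$, the symmetric operator $L$ maps $E$ to itself, and can be diagonalized there.
\end{proof}

The key observation is that the successive shifts of such an eigenvector either come back to $E$, after a number of steps prescribed by the eigenvalue, or remain orthogonal to $E$.

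\begin{lemma}\label{lem-ladder}
Let $f\in E$ and $\la\in\R$ satisfy $Lf=\la f$, and set $N:=c-2\la$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
 \item If $N\in\N$, then $z^Nf\in E$ and $K(z^Nf)=(\la+N)\,z^Nf$.
 \item If $N\notin\N$, then $z^kf\perp E$ for every $k\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, for some $k\ge0$,
\begin{equation}\label{induction}
 L(z^kf)=(\la+k)\,z^kf\,,\qquad A(z^kf)=k(k-N)\,z^kf\,.
\end{equation}
This is true for $k=0$. By \eqref{shift}, the function $g:=z^{k+1}f$ satisfies
\begin{align*}
 Kg&=(\la+k+1)\,g\,,\\
 Ag&=\big(k(k-N)+2k+1-N\big)\,g=(k+1)(k+1-N)\,g\,.
\end{align*}
If $k+1=N$, this is (i). Otherwise $g$ lies in the range of the symmetric operator $A$, so $g\perp E$. In particular $g\perp u$, whence $Lg=Kg$, and \eqref{induction} holds for $k+1$. When $N\notin\N$ the induction never stops, which gives (ii).
\end{proof}

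\begin{prop}[Structure of the kernel]\label{prop-kernel}
Let $r:=\dim E-1$. There exist orthonormal $f_1,\dots,f_r\in E$ and $N_1,\dots,N_r\in\N$ such that, with $g_j:=z^{N_j}f_j$,
\[
 (1,g_1,\dots,g_r)\ \text{ is an orthonormal basis of }E\,.
\]
Moreover, if $F:=\Span\{f_1,\dots,f_r\}$ and $G:=\Span\{g_1,\dots,g_r\}$, then
\begin{equation}\label{sign}
 \sigma\,|\ps hu|^2<0\qquad\text{for every nonzero }h\in F\cap G\,.
\end{equation}
\end{prop}

\begin{proof}
Take the basis of Lemma~\ref{lem-finite}. At most one of its vectors falls under case (ii) of Lemma~\ref{lem-ladder}.\footnote{The argument for this is the classical one from the proof of Beurling's theorem. It is used in \cite[Section~5]{Ba-TW} to produce Blaschke products.} Indeed, let $\phi,\psi$ be two such vectors, possibly equal. Then $\ps{z^k\phi}{\psi}=\ps{\phi}{z^k\psi}=0$ for all $k\ge1$, so the function $\phi\bar\psi$ is equal to its mean $\ps\phi\psi$. Taking $\phi=\psi$ shows that these vectors have modulus one everywhere. Two distinct ones would satisfy $\phi\bar\psi=0$, which is then impossible.

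We may therefore choose $r$ basis vectors $f_1,\dots,f_r$ falling under case (i). With the corresponding $N_j\in\N$, we have $g_j\in E$ and
\[
 Lf_j=\frac{c-N_j}{2}\,f_j\,,\qquad Kg_j=\frac{c+N_j}{2}\,g_j\,.
\]
The $g_j$ are unit vectors orthogonal to $1$. They are also mutually orthogonal: use $f_j\perp f_k$ if $N_j=N_k$, and the symmetry of $K$ if $N_j\ne N_k$. As $\dim E=r+1$, the first assertion follows.

Finally, the eigenvalues of $L$ on $F$ are smaller than $c/2$, and those of $K$ on $G$ are larger than $c/2$. A nonzero $h\in F\cap G$ thus satisfies
\[
 \ps{Lh}{h}<\frac c2\,\|h\|^2<\ps{Kh}{h}=\ps{Lh}{h}-\sigma|\ps hu|^2\,.\qedhere
\]
\end{proof}

%--------------------------------------------------------------
\section{\textbf{The defocusing equation (CS\texorpdfstring{$^-$}{-})}}\label{sec-defoc}

\subsection{The form of the profile}

\begin{prop}\label{prop-form}
Let $\sigma=1$, and let $u\in H^\infty_+$ satisfy $\PP_c(u)=0$. Then $\dim E\le2$, and
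\begin{equation}\label{mobius}
 u=a+\frac{b\,z^N}{1-p\,z^N}\qquad\text{for some }a,b\in\C,\ p\in\D,\ N\in\N\,.
\end{equation}
\end{prop}

\begin{proof}
For $\sigma=1$, \eqref{sign} says that $F\cap G=\{0\}$. Hence $2r\le\dim E=r+1$, that is, $r\le1$. If $r=0$, then $u\in E=\C1$ is constant. If $r=1$, we expand $f_1$ in the basis $(1,g_1)$:
\[
 f_1=\ps{f_1}{1}+p\,z^{N_1}f_1\,,\qquad p:=\ps{f_1}{g_1}\,.
\]
The unit vectors $f_1\in F$ and $g_1\in G$ are not collinear, so $|p|<1$, and $f_1=\ps{f_1}{1}/(1-pz^{N_1})$. Since $u\in E=\Span\{1,z^{N_1}f_1\}$, we obtain \eqref{mobius}.
\end{proof}

\subsection{Determination of the parameters}
It remains to substitute \eqref{mobius} into the equation, as is also done in \cite{Ba-TW}. We keep both signs, in view of the next section.

\begin{lemma}\label{lem-subst}
Let $\sigma=\pm1$, $c\in\R$ and $N\in\N$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
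 \item Let $u=a+bz^N$ with $a,b\in\C$, $b\ne0$. Then $\PP_c(u)=0$ if and only if $a=0$ and $c=N$.
 \item Let $u=\alpha+\beta/(1-pz^N)$ with $p\in\D^*$, $\alpha\in\C$, $\beta\in\R\setminus\{0\}$. Then $\PP_c(u)=0$ if and only if $\alpha$ is real and \eqref{constraints} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $D\Pi(|u|^2)=N\bar ab\,z^N$, and the claim is read off from
\[
 \PP_c(u)=Nb\,z^N\big(N-c+2\sigma|a|^2+2\sigma\bar ab\,z^N\big).
\]
(ii) The function $w:=1/(1-pz^N)$ satisfies on $\T$
\[
 Dw=N(w^2-w)\,,\qquad D^2w=N(2w-1)Dw\,,\qquad |w|^2=\frac{w+\bar w-1}{1-|p|^2}\,.
\]
As $\Pi\bar w$ is constant, we get $D\Pi(|u|^2)=\gamma\,Dw$ with $\gamma:=\bar\alpha\beta+\frac{\beta^2}{1-|p|^2}$. Therefore
\[
 \PP_c(u)=\big[\,2\beta(N+\sigma\gamma)\,w+2\sigma\gamma\alpha-\beta(N+c)\,\big]\,Dw\,.
\]
Since $Dw$ vanishes nowhere on $\T$ and $w$ is not constant, $\PP_c(u)=0$ if and only if $\gamma=-\sigma N$ and $\beta(N+c)=-2N\alpha$. These two conditions force $\alpha$ to be real, and they are then the same as \eqref{constraints}.
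\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-defoc}]
A profile $u$ is smooth by Proposition~\ref{prop-reg} below, so it has the form \eqref{mobius}. If $b=0$, it is constant. If $b\ne0$ and $p=0$, the wave belongs to $\G_1$ by Lemma~\ref{lem-subst}(i). If $b\neq0$ and $p\ne0$, write $b/p=\beta\eee^{i\theta}$ with $\beta>0$, and $a-b/p=\alpha\eee^{i\theta}$. Then
\[
 u=\eee^{i\theta}\Big(\alpha+\frac{\beta}{1-pz^N}\Big).
\]
Equation \eqref{profile} is invariant under multiplication by $\eee^{i\theta}$, so Lemma~\ref{lem-subst}(ii) shows that $\alpha$ is real and that \eqref{constraints} holds.

Conversely, the constants solve \eqref{profile}, and so do all the other listed profiles by Lemma~\ref{lem-subst}. Note here that \eqref{constraints} implies $\beta\ne0$.
\end{proof}

%--------------------------------------------------------------
\section{\textbf{The focusing equation (CS\texorpdfstring{$^+$}{+})}}\label{sec-foc}

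\begin{proof}[Proof of Theorem~\ref{thm-foc}]\hfill

\noindent\textbf{Step 1.} (Rationality.) Let $u$ be a profile, smooth by Proposition~\ref{prop-reg}. We may assume that it is not constant, so that $r\ge1$. By \eqref{sign}, the linear form $\ps{\cdot}{u}$ is injective on $F\cap G$. Hence $\dim(F\cap G)\le1$ and $2r-1\le r+1$, that is, $r\le2$.

Expanding each $f_j$ in the basis $(1,g_1,\dots,g_r)$ gives the $r\times r$ system
\[
 f_j-\sum_{k=1}^r\ps{f_j}{g_k}\,z^{N_k}f_k=\ps{f_j}{1}\,,\qquad 1\le j\le r\,.
\]
The $k$-th column of its matrix is an affine function of $z^{N_k}$, and its determinant $Q$ is a polynomial with $Q(0)=1$. By Cramer's rule, $Qf_j$ is the determinant obtained by replacing the $j$-th column with the constant right--hand side. Consequently $Q$ and all the $Qg_j=z^{N_j}Qf_j$ belong to
\[
 \Span\{1,\ z^{N_1},\ z^{N_2},\ z^{N_1+N_2}\}\,,
\]
where $N_2$ is arbitrary if $r=1$. Since $u\in E$, the same is true of $Qu$. This proves \eqref{two-phase}.

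\smallskip
\noindent\textbf{Step 2.} (The explicit families.) The constants are solutions, and Lemma~\ref{lem-subst} covers the plane waves and \eqref{wave}. For \eqref{wave2}, we use the Galilean identity
\begin{equation}\label{galilei}
 \PP_c(z^mv)=z^m\big(\PP_{c-2m}(v)+m(m-c)\,v\big),
\end{equation}
which follows from $|z^mv|=|v|$ and $D(z^mv)=z^m(D+m)v$. Let $v=\alpha+\beta/(1-pz)$, with $\alpha,\beta$ as in \eqref{wave2}. Lemma~\ref{lem-subst}(ii) with $N=1$ gives $\PP_{-m}(v)=0$, and so $\PP_m(z^mv)=0$.
\end{proof}

%--------------------------------------------------------------
\section{\textbf{Regularity of the profiles}}\label{sec-reg}

For a profile in $H^1_+$, and in particular in the $H^2_+$ setting of the main part of \cite{Ba-TW}, only the first step of the next proof is needed.

\begin{prop}\label{prop-reg}
Let $\sigma=\pm1$ and $c\in\R$. If $u\in L^2_+$ satisfies $\PP_c(u)=0$ as a power series, then $u\in H^\infty_+$.
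\end{prop}

\begin{proof}
\textbf{Step 1.} (From $H^1$ to $H^\infty$.) If $u\in H^m_+$ for some $m\in\N$, then $|u|^2\in H^m$, so $D^2u=cDu-2\sigma uD\Pi(|u|^2)$ lies in $H^{m-1}$, and $u\in H^{m+1}_+$.

\smallskip
\noindent\textbf{Step 2.} (From $L^2$ to $H^1$.) Set
\[
 a_n:=|\widehat u(n)|\,,\qquad s_n:=a_0+\dots+a_n\,,\qquad b_n:=\max_{1\le k\le n}k\,\big|\widehat{|u|^2}(k)\big|\,.
\]
The coefficient of $z^n$ in the equation gives $n|n-c|\,a_n\le2b_ns_{n-1}$, whence
\begin{equation}\label{rec}
 a_n\le\frac{4\,b_n\,s_{n-1}}{n^2}\,,\qquad n>2|c|\,.
\end{equation}
Since $|u|^2\in L^1$, the Riemann--Lebesgue lemma yields $b_n=o(n)$. For large $n$ we thus have $a_n\le\frac{1}{10n}s_{n-1}$, that is, $s_n\le(1+\frac1{10n})s_{n-1}$. It follows that $s_n=O(n^{1/10})$ and $a_n=O(n^{-9/10})$. For $k\ge1$ and $j\ge0$ we have $(j+k)^{-9/10}\le k^{-7/10}(j+1)^{-2/10}$, and so
\[
 \big|\widehat{|u|^2}(k)\big|\le\sum_{j\ge0}a_{j+k}\,a_j\le C\,k^{-7/10}\sum_{j\ge0}(j+1)^{-11/10}\,.
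\]
Hence $b_n=O(n^{3/10})$. Going back to \eqref{rec}, we find $a_n=O(n^{-8/5})$, and therefore $u\in H^1_+$.
\end{proof}

%--------------------------------------------------------------
\section{\textbf{On two open problems}}\label{sec-open}

Two questions are raised in \cite[Section~7]{Ba-TW}.

\smallskip
1. The first asks for the complete list of the traveling waves of (CS$^+$). Theorem~\ref{thm-foc} confines it to a family depending on two integers and seven complex coefficients. We do not determine here which values of these parameters occur.

\smallskip
2. The second concerns the solutions $\eee^{i\varphi(t)}u_0(x-ct)$. These reduce to the waves studied above. Indeed, if $u_0\ne0$, write $u_0=z^mv$ with $m\ge0$, $v\in L^2_+$ and $\widehat v(0)\ne0$. The sum in \eqref{modes} vanishes for $n=m$, so $\eee^{i\varphi(t)}=\eee^{i\varphi(0)}\eee^{im(c-m)t}$. With this phase, \eqref{CS} reads $\PP_c(u_0)=m(m-c)u_0$. By \eqref{galilei}, which is valid for power series, this holds if and only if $v$ is the profile of a traveling wave of speed $c-2m$.

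\end{document}
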